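\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wab}{\mathcal{W}^{\mathsf{ab}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Hotab}{\mathsf{Hotab}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Map}{\operatorname{\mathsf{Map}}}
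\newcommand{\Tot}{\operatorname{\mathsf{Tot}}}
\newcommand{\Ob}{\operatorname{\mathsf{Ob}}}
\newcommand{\Co}{\operatorname{\mathsf{Co}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pref}[1]{\widehat{#1}}
\newcommand{\prefab}[1]{\widehat{#1}^{\mathsf{ab}}}

\title[Homotopical Dold--Kan correspondences]{Homotopical Dold--Kan
correspondences:\\ a counterexample to the pseudo-test conjecture\\ and
criteria for homological test categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hubert proved that abelian presheaves on a Whitehead test category,
localized at homology isomorphisms, model the non-negative derived
category of abelian groups. This is a special case of a conjecture that
he records from Grothendieck's \emph{Pursuing Stacks}: the same should
hold for every pseudo-test category. We disprove the conjecture with a
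category obtained by adding two objects to $\Delta$. For each integer
$d\geq0$, there is such a pseudo-test category for which the
correspondence holds over a ring $R$ exactly when $d$ is invertible
in $R$.

On the other hand, either hypothesis of Hubert's theorem can be relaxed
on its own, with a stronger conclusion. Whitehead pseudo-test categories
are strict homological test categories, and each of the properties weak
test, local test, test and strict test implies its homological analogue.
These statements follow from characterizations of the four kinds of
homological test categories.
\end{abstract}

\keywords{abelian presheaves, Dold--Kan theorem, homology types,
integrators, pseudo-test categories, test categories}

\maketitle

\section*{Introduction}

\subsection*{Homotopy types and homology types}
One of the questions of \emph{Pursuing Stacks} \cite{PS} is which small
categories can replace $\Delta$ in homotopy theory. A presheaf $Y$ on a
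small category $A$ has a homotopy type, namely that of its category of
elements $A/Y$. After inverting the morphisms that preserve it, one gets a
functor
\[
  i_A:\Hot_A\longrightarrow\Hot
\]
to the category of homotopy types. Grothendieck calls $A$
\emph{pseudo-test} when this functor is an equivalence. Weak test, test
and strict test categories form smaller and smaller classes of
pseudo-test categories.

The question has a linear counterpart. An abelian presheaf $M$ on $A$ has
a homology type $\HH(A,M)$, its derived colimit. After inverting the
homology isomorphisms, one gets a functor
\[
  \HH_A:\Hotab_A\longrightarrow\Hotab
\]
to the non-negative derived category of abelian groups. Following
Hubert \cite{Hu1}, we call $A$ \emph{homologically pseudo-test} when this
functor is an equivalence. For $A=\Delta$, this property follows from the
Dold--Kan theorem.

Call $A$ a \emph{Whitehead category} if a morphism of abelian presheaves
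is a homology isomorphism exactly when it is a weak equivalence of
presheaves of sets. The main result of \cite{Hu1} and \cite{Hu2} is the
following.

\begin{thm*}[Hubert]
Every Whitehead test category is homologically pseudo-test.
\end{thm*}

It proves part of a conjecture, which we state in the form recorded in
\cite[\S1.6]{Hu1}.

\begin{conj*}[Grothendieck]
Every pseudo-test category is homologically pseudo-test.
\end{conj*}

To pass from the theorem to the conjecture, one must drop the Whitehead
hypothesis and weaken ``test'' to ``pseudo-test''. We show that each of
these two steps can be taken separately, and that they cannot be taken
together.

\subsection*{Failure of the conjecture}
The definitions above make sense for presheaves of modules over any ring.

\begin{thmA}
There is a pseudo-test category that is not homologically pseudo-test.
More precisely:
\begin{enumerate}
\item For every integer $d\geq0$, there is a pseudo-test category $A$,
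obtained by adding two objects to $\Delta$, with the following property.
For every ring $R$, the homology functor with coefficients in $R$ induces
an equivalence of localized categories if and only if $d$ is invertible
in $R$.
\item For every ring $\Lambda$, there is a pseudo-test category $A$ and a
functor $\Mod_\Lambda\to\Hotab_A$ admitting a retraction, whose composite
with $\HH_A$ sends a module to its underlying group placed in degree $2$.
\end{enumerate}
\end{thmA}

With $d=0$, the conjecture fails over every non-zero ring at once. By the
second part, $\HH_A$ can forget a module structure over an arbitrary ring.

The counterexample rests on a difference between sets and modules. The two
new objects $a$ and $b$ are related by a family of split epimorphisms
$b\to a$. These have different sets of sections, so degenerate elements
never collide in a presheaf of sets, and the new objects only contribute
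edges to homotopy types. But the incidence matrix of sections and
epimorphisms may have a kernel. In an abelian presheaf, degenerate
elements can then satisfy linear relations. These relations form a natural
direct summand of $\HH_2$, which is zero on presheaves coming from
$\Delta$.

\subsection*{Homological test categories}
Hubert also introduces weak, local, ordinary and strict
\emph{homological test categories} \cite[Chapter 4]{Hu1}. They are defined
through \emph{integrators}, that is, projective resolutions $L$ of the
constant functor $\Z$ on $A$. For a weak homological test category, the
explicit functor $C\mapsto\Hom(L(-),C)$ is required to be a quasi-inverse
of $\HH_A$. Hubert shows that a Whitehead test category is a weak
homological test category, and a strict one if it is strict test. We
obtain the following.

\begin{thmB}\leavevmode
\begin{enumerate}
\item Every Whitehead pseudo-test category is a strict homological test
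category.
\item Every weak test (resp.\ local test, test, strict test) category is a
weak homological test (resp.\ local homological test, homological test,
strict homological test) category.
\end{enumerate}
In all these cases, any integrator can be used.
\end{thmB}

Thus pseudo-test is the only one of these five notions that does not imply
its homological analogue. Theorem B comes from the following criteria,
where an abelian presheaf is called \emph{acyclic} if all its homology
vanishes.

\begin{thmC}
Let $A$ be a small category.
\begin{enumerate}
\item An integrator $L$ on $A$ is weak test if and only if $A$ has the
homology of a point and $\prod_n\Hom(L_n,Q)$ is acyclic for every abelian
group $Q$.
\item $A$ is a local homological test category if and only if the presheaf
$x\mapsto\Z^{\Ob(A/x)}$ is acyclic on every slice $A/a$.
\item $A$ is a homological test category if and only if it is a local
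homological test category with the homology of a point.
\item $A$ is a strict homological test category if and only if it is
totally homologically aspherical and not cofiltered.
\end{enumerate}
\end{thmC}

The first and third criteria answer questions raised in
\cite[\S\S4.2, 4.3]{Hu1}. Two points left open in the introduction of
\cite{Hu1} are settled as well. The cube category is a homological test
category, contrary to what is conjectured there, and a strict homological
test category need not be Whitehead.

\subsection*{Earlier work}
The closest works are \cite{Hu1} and \cite{Hu2}, from which we take the
framework; they proceed by transferring a model structure, whereas we use
none on abelian presheaves. In \cite{Hu2}, the conjecture is discussed for
test categories and for the weak equivalences of underlying presheaves of
sets. Here we always invert homology isomorphisms.

Several ideas come from elsewhere. Theorem C is modelled on Grothendieck's
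criteria for test categories \cite{Ma}, with a linear version of his
separating intervals. Theorem B uses a weak form of the Breen--Deligne
resolution \cite{Br,Sc}. The argument separating degenerate elements by
their sections is that of Eilenberg and Zilber, see \cite[\S4]{BR}. The
role of the incidence matrix is familiar from the theory of semigroup
algebras \cite{Mu}. For strict equivalences of Dold--Kan type, see
\cite{LS}.

\subsection*{Plan}
Section \ref{sec:recall} collects the known facts that we use. In Section
\ref{sec:counter}, we construct the counterexample, and in Section
\ref{sec:extent} we complete the proof of Theorem A. Section
\ref{sec:criteria} proves Theorem C and Section \ref{sec:positive} proves
Theorem B; they do not depend on the two preceding sections. Section
\ref{sec:examples} contains examples.

\subsection*{Notation}
We write $\pref A$ and $\prefab A$ for the categories of presheaves of
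sets and of abelian groups on $A$, and $\U:\prefab A\to\pref A$ for the
forgetful functor. Objects of $A$ are identified with the presheaves they
represent. The free abelian presheaf on $Y$ is $\Z^{(Y)}$, and the
constant presheaf with value $Q$ is $\underline Q$. Tensor products of
presheaves are taken objectwise. Complexes are non-negatively graded chain
complexes, and modules are right modules.

\section{Test categories and homology of presheaves}\label{sec:recall}

\begin{paragr}\label{par:gluing}
A functor between small categories is a \emph{weak equivalence} if its
nerve is one. A morphism of $\pref A$ is a weak equivalence if its image
under $i_A:Y\mapsto A/Y$ is one. These morphisms form a class $\W_A$, and
$\Hot_A=\W_A^{-1}\pref A$. A category is \emph{aspherical} if its nerve is
weakly contractible, and a presheaf $Y$ is aspherical if $A/Y$ is.
Representable presheaves are aspherical.

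The set of $n$-simplices of the nerve of $A/Y$ is
$\coprod_{a_0\to\dots\to a_n}Y(a_n)$. This nerve therefore commutes with
colimits in $Y$ and preserves monomorphisms. The following properties are
then inherited from simplicial sets:
\begin{itemize}
\item $\W_A$ is stable under sums and retracts;
\item the pushout of a weak equivalence along a monomorphism is a weak
equivalence;
\item any pushout of a monomorphism in $\W_A$ is in $\W_A$.
\end{itemize}
\end{paragr}

\begin{paragr}\label{par:test}
The functor $i_A$ has a right adjoint $i_A^*$, given by
$i_A^*(C)(a)=\Hom_{\Cat}(A/a,C)$. By \cite[Proposition 1.3.9]{Ma}, $A$ is
a \emph{weak test category} if and only if $i_A^*(C)$ is aspherical for
every small category $C$ with a terminal object. It is \emph{local test}
if all the slices $A/a$ are weak test, and \emph{test} if it is both weak
test and local test. It is \emph{strict test} if, in addition, all
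products $a\times b$ of representable presheaves are aspherical. Weak test
categories are pseudo-test, pseudo-test categories are aspherical, and
$\Delta$ is a strict test category; see \cite{Ma} or \cite[\S1.1]{Hu1}.
\end{paragr}

\begin{paragr}\label{par:integrator}
Let $\HH(A,-)$ be the left derived functor of the colimit
$\prefab A\to\Ab$. We write $\Wab_A$ for the class of morphisms that it
inverts, and $\Hotab_A$ for the localization of $\prefab A$ at $\Wab_A$.
We say that $M$ is \emph{acyclic} if $\HH(A,M)=0$. Homology commutes with
direct sums and turns short exact sequences into long exact sequences.
Moreover, $\HH(A,\Z^{(Y)})$ is the homology of $A/Y$ \cite[\S1.5]{Hu1}, so
that $Y\mapsto\Z^{(Y)}$ sends $\W_A$ into $\Wab_A$.

An \emph{integrator} on $A$ is a projective resolution $L$ of the constant
functor $\Z$ in the category of functors $A\to\Ab$. Let $\odot$ be the
tensor product of functors over $A$. The complex $L_!M=M\odot L$ computes
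$\HH(A,M)$. The functor $L_!$ is the colimit-preserving extension of $L$
to $\prefab A$, and its right adjoint sends a complex $C$ to the presheaf
of chain maps
\[
  L^*C:x\longmapsto\Hom(L(x),C).
\]
An example is the \emph{Bousfield--Kan integrator} $\ell$, where $\ell(x)$
is the unnormalized chain complex of the nerve of $A/x$. See
\cite[\S\S2.5, 4.1]{Hu1}.
\end{paragr}

\begin{paragr}\label{par:hyper}
Let $f$ be a morphism between complexes of abelian presheaves. If $f$ is
objectwise a quasi-isomorphism, or if it lies in $\Wab_A$ in each degree,
then $\Tot(f\odot L)$ is a quasi-isomorphism \cite[\S2.7]{Hu1}. In
particular, a morphism of abelian presheaves is in $\Wab_A$ as soon as it
is covered by a morphism of resolutions that is in $\Wab_A$ in each
degree. Likewise, a presheaf with a resolution by acyclic presheaves is
acyclic.
\end{paragr}

\begin{paragr}\label{par:cofinal}
A category is \emph{homologically aspherical} if it has the integral
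homology of a point, and a presheaf $Y$ is so if $A/Y$ is. A functor
$u:A\to B$ is aspherical (resp.\ homologically aspherical) if the presheaf
$u^*(b)$ is so for every object $b$ of $B$. A functor with a right adjoint
is aspherical. If $u$ is aspherical, then $A/u^*Y\to B/Y$ is a weak
equivalence for every $Y$ \cite[Proposition 1.2.9]{Ma}. If $u$ is
homologically aspherical, then $\HH(A,u^*M)\simeq\HH(B,M)$ naturally in
$M$ \cite[\S3.2]{Hu1}.

Restriction to a slice $A/a$ has an exact left adjoint, hence preserves
injective abelian presheaves. It also preserves integrators, and
\[
  \HH(A/a,M)\simeq\HH(A,\Z^{(a)}\otimes M)
\]
by \cite[\S3.3]{Hu1}. We say that $M$ is \emph{locally acyclic} if these
complexes vanish for all $a$.

A non-empty category $A$ is \emph{totally homologically aspherical} if all
the products $a\times b$ are homologically aspherical. Then each functor
$A/a\to A$ is homologically aspherical, and hence so is $A$.
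\end{paragr}

\begin{paragr}\label{par:homtest}
An integrator $L$ is \emph{weak test} if the counit $L_!L^*C\to C$ is a
quasi-isomorphism for every complex $C$. In that case the unit is in
$\Wab_A$, and $L^*$ induces a quasi-inverse of $\HH_A$
\cite[\S4.2]{Hu1}. An integrator is \emph{local test} if its restrictions
to all the slices $A/a$ are weak test, and \emph{test} if it is both weak
test and local test.

The category $A$ is a \emph{weak homological test} (resp.\ \emph{local
homological test}, \emph{homological test}) \emph{category} if it has a
weak test (resp.\ local test, test) integrator. It is a \emph{strict
homological test category} if it is a homological test category and is
totally homologically aspherical.
\end{paragr}

\section{A counterexample to the conjecture}\label{sec:counter}

\emph{In this section and the next, we fix a finite set $I$ and a
non-empty set $J$ of non-empty subsets of $I$.}

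\begin{paragr}\label{par:category}
Consider the two sets
\[
  a=\{o,\ast\},\qquad b=\{o,t\}\sqcup I .
\]
For $i\in I$, let $s_i:a\to b$ be the map sending $o$ to $o$ and $\ast$ to
$i$. For $j\in J$, let $p_j:b\to a$ be the map sending the elements of $j$
to $\ast$ and all other elements to $o$. Then $p_js_i$ is the identity if
$i\in j$, and is constant with value $o$ otherwise.

We call \emph{marked} the element $o$ of $a$, the elements $o$ and $t$ of
$b$, and all the elements of the sets $\Delta_n$. Let $A=A_J$ be the
category whose objects are the sets $\Delta_n$, $a$ and $b$, and whose
morphisms are:
\begin{itemize}
\item the morphisms of $\Delta$;
\item the constant maps, between any two objects, whose value is marked;
\item the maps $\id_a$, $\id_b$, $s_i$, $p_j$ and $s_ip_j$.
\end{itemize}
All these maps preserve marked elements, so they are closed under
composition. The category $\Delta$ is a full subcategory of $A$, and
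$\Delta_0$ is terminal in $A$. We regard marked elements as morphisms with
source $\Delta_0$.
\end{paragr}

\begin{paragr}\label{par:presheaves}
Let $Y$ be a presheaf on $A$ and $X$ its restriction to $\Delta$. The maps
$o^*:Y(a)\to X_0$ and $o^*:Y(b)\to X_0$ have sections, induced by the
morphisms to $\Delta_0$. So $Y(a)$ and $Y(b)$ are disjoint unions of
pointed sets $Y_v(a)$ and $Y_v(b)$, indexed by the vertices $v$ of $X$. We
call these the \emph{fibres} of $Y$. Reading off the composition law, we
see that a presheaf on $A$ amounts to:
\begin{itemize}
\item a simplicial set $X$;
\item for each vertex $v$, two pointed sets with pointed maps
$p_j^*:Y_v(a)\to Y_v(b)$ and $s_i^*:Y_v(b)\to Y_v(a)$, such that
$s_i^*p_j^*$ is the identity if $i\in j$ and is constant otherwise;
\item a map $t^*:Y(b)=\coprod_vY_v(b)\to X_0$ such that $t^*p_j^*=o^*$ for
all $j$.
\end{itemize}
An element of $Y(b)$ is \emph{degenerate} if it is in the image of some
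$p_j^*$. Base points are degenerate, and $t^*y=o^*y$ when $y$ is
degenerate. Morphisms of presheaves preserve degenerate elements.
\end{paragr}

\begin{paragr}\label{par:q}
The inclusion $\Delta\subset A$ has a left adjoint $q$, which sends $a$
and $b$ to $\Delta_0$. The presheaves $q^*X$ are those whose fibres are
single points. Since $q$ is aspherical, there is a natural weak
equivalence $i_Aq^*\to i_\Delta$. In particular, $q^*$ preserves and
reflects weak equivalences.
\end{paragr}

Our first aim is to deform any presheaf, naturally, into one of the form
$q^*X$. The following lemma is where presheaves of sets behave better than
abelian presheaves.

\begin{lemma}\label{lem:wedge}
Let $Y$ be a presheaf on $A$ whose restriction to $\Delta$ is a point, and
such that every element of $Y(b)$ is degenerate. Then $Y$ is a wedge of
copies of $(a,o)$. In particular, $Y$ is aspherical.
\end{lemma}

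\begin{proof}
Take one copy of $a$ for each element $z$ of $Y(a)$ other than the base
point. The canonical morphism from their wedge to $Y$ is bijective on
$\Delta$ and at $a$, and surjective at $b$. At $b$, the elements of the
wedge other than the base point are the pairs $(z,j)$, and $(z,j)$ is sent
to $y=p_j^*z$. Now $s_i^*y$ equals $z$ if $i\in j$, and is the base point
otherwise. As $j$ is non-empty, $y$ is not the base point, and it
determines both $j$ and $z$. So the morphism is an isomorphism.

The inclusion of $\Delta_0$ in the wedge is a pushout of a sum of copies
of the monomorphism $\Delta_0\to a$, which is in $\W_A$. Hence the wedge
is aspherical by \ref{par:gluing}.
\end{proof}

\begin{paragr}\label{par:Phi}
Let $Y$ be a presheaf on $A$, with restriction $X$ to $\Delta$. Write
$Y(b)=D\sqcup N$, where $D$ is the set of degenerate elements. Let $X^+$
be the pushout of the diagram of simplicial sets
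\[
  Y(b)\times\Delta_1\longleftarrow
  \big(Y(b)\times\{1\}\big)\cup\big(D\times\Delta_1\big)\longrightarrow X ,
\]
whose right-hand map sends $(y,\sigma)$ to the vertex $t^*y$. For
$y\in Y(b)$, let $w_y$ be the image of $(y,0)$ in $X^+$. Thus $X^+$ is
obtained from $X$ by attaching, for each $y\in N$, an edge from a new
vertex $w_y$ to $t^*y$. For $y\in D$, we have $w_y=t^*y=o^*y$.

Using \ref{par:presheaves}, define a presheaf $\Phi Y$ as follows. Its
restriction to $\Delta$ is $X^+$. Its fibres over the vertices of $X$ are
those of $Y$, with the same maps $s_i^*$ and $p_j^*$, and its fibres over
the new vertices are points. Its map $t^*$ sends $y\in Y(b)$ to $w_y$.
This construction is functorial in $Y$. The retraction $X^+\to X$ which
collapses the new edges, together with the identity on the old fibres,
gives a natural morphism
\[
  \pi:\Phi Y\longrightarrow Y .
\]
\end{paragr}

\begin{paragr}\label{par:Psi}
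Let $Z\subset\Phi Y$ be the subpresheaf that agrees with $\Phi Y$ at
$\Delta_0$, $a$ and $b$, and whose restriction to $\Delta$ is discrete. It
is a sum $\coprod_{v\in X_0}Z_v$, where the vertices of $Z_v$ are $v$ and
the $w_y$ for $y$ in $N_v=N\cap Y_v(b)$. Sending $Z_v$ to $v$ defines a
morphism from $Z$ to the constant presheaf $X_0$. It is natural in $Y$,
since it sends $w_y$ to $o^*y$ for every $y\in Y(b)$.

The pushout $\Phi Y\sqcup_ZX_0$ takes the value $X_0$ at $\Delta_0$, $a$
and $b$. It is therefore of the form $q^*rY$, for a functor
$r:\pref A\to\pref\Delta$, and we get a natural morphism
\[
  \rho:\Phi Y\longrightarrow q^*rY .
\]
Concretely, $rY$ is $X$ with an extra edge from $o^*y$ to $t^*y$ for each
$y\in N$. In particular, $rq^*$ is isomorphic to the identity.
\end{paragr}

\begin{prop}\label{prop:zigzag}
The morphisms $\pi$ and $\rho$ are weak equivalences for every $Y$.
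\end{prop}

\begin{proof}
The morphism $\pi$ is the pushout of the weak equivalence
$q^*X^+\to q^*X$ along the monomorphism $q^*X^+\to\Phi Y$. So it is a weak
equivalence.

The morphism $\rho$ is the pushout of $Z\to X_0$ along the monomorphism
$Z\to\Phi Y$. Hence it suffices to show that each $Z_v$ is aspherical.
Let $Z'_v\subset Z_v$ be the subpresheaf generated by $Y_v(a)$, and let
$b'\subset b$ be the subpresheaf generated by the $s_i$. Both are
aspherical by Lemma \ref{lem:wedge}. In particular, the monomorphism
$b'\to b$ is a weak equivalence.

The elements of $b$ outside $b'$ are $\id_b$ and the constant maps with
value $t$. The elements of $Z_v$ outside $Z'_v$ are the $y\in N_v$ and, at
each object of $A$, the images of the vertices $w_y$ for $y\in N_v$. These
vertices are pairwise distinct. The morphisms $b\to Z_v$ classified by the
$y\in N_v$ thus exhibit $Z'_v\to Z_v$ as a pushout of
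$\coprod_{N_v}b'\to\coprod_{N_v}b$. So $Z'_v\to Z_v$ is a weak
equivalence, and $Z_v$ is aspherical.
\end{proof}

\begin{thm}\label{thm:pseudotest}
The category $A_J$ is pseudo-test.
\end{thm}

\begin{proof}
By Proposition \ref{prop:zigzag}, $q^*r$ preserves weak equivalences, and
so does $r$ by \ref{par:q}. The same proposition, together with
$rq^*\simeq\id$, shows that $q^*$ and $r$ induce quasi-inverse
equivalences between $\Hot_\Delta$ and $\Hot_A$. Finally,
$i_Aq^*\simeq i_\Delta$ as functors to $\Hot$, and $\Delta$ is
pseudo-test.
\end{proof}

We turn to abelian presheaves and, with a view to the next section, allow
coefficients in a ring $R$.

\begin{paragr}\label{par:linear}
Let $P$ be the $I\times J$ matrix with $P_{ij}=1$ if $i\in j$, and
$P_{ij}=0$ otherwise. For any module $V$, it defines a map
$P:V^J\to V^I$.

A presheaf of $R$-modules $M$ on $A$ has natural splittings
\[
  M(a)=M(\Delta_0)\oplus M_a,\qquad M(b)=M(\Delta_0)\oplus M_b,
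\]
where $M_a$ and $M_b$ are the kernels of $o^*$. Let $C$ be the normalized
complex of the restriction of $M$ to $\Delta$. By \ref{par:presheaves} and
the Dold--Kan theorem, the category of presheaves of $R$-modules is
equivalent to that of tuples $(C,M_a,M_b,p,s,\tau)$. Here $C$ is a complex
and
\[
  p:M_a^J\to M_b,\qquad s:M_b\to M_a^I,\qquad \tau:M_b\to C_0
\]
are linear maps, induced by the $p_j^*$, the $s_i^*$ and $t^*$, which
satisfy
\[
  sp=P,\qquad \tau p=0 .
\]
To such a tuple we attach the complex
\[
  T(M)=\Big(C_0\xleftarrow{(\partial,\tau)}C_1\oplus M_b
  \xleftarrow{\partial\oplus p}C_2\oplus M_a^J
  \xleftarrow{(\partial,0)}C_3\xleftarrow{\partial}\cdots\Big).
\]
\end{paragr}

\begin{prop}\label{prop:T}
The complex $T(M)$ computes $\HH(A,M)$, naturally in $M$.
\end{prop}

\begin{proof}
Each term of $T$ is a finite sum of direct summands of evaluation
functors. So $T$ commutes with colimits, and $x\mapsto T(\Z^{(x)})$ is a
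complex of projective functors on $A$. By \ref{par:integrator}, it is
enough to show that this complex is an integrator. It is augmented by the
map $C_0=\Z^{(\Hom(\Delta_0,x))}\to\Z$, and we check exactness for
$M=\Z^{(x)}$. Below, $o$ also denotes the constant maps with value $o$.

If $x=\Delta_n$, then $M_a=M_b=0$, and $T(M)$ is the normalized complex of
$\Delta_n$.

If $x=a$, then $C$ is $\Z$ in degree $0$. The group $M_a$ has basis
$\id_a-o$, and $M_b$ has basis the $p_j-o$. So $p$ is an isomorphism.

If $x=b$, then $C$ is $\Z o\oplus\Z t$ in degree $0$. The group $M_a$ has
basis the $s_i-o$, and $M_b$ has basis $\id_b-o$ together with the
$s_ip_j-o$. So $p$ is injective, with cokernel freely generated by
$\id_b-o$. Moreover, $\tau(\id_b-o)=t-o$.

In each case, $T(M)$ is a resolution of $\Z$.
\end{proof}

\begin{coro}\label{cor:K}
Set $K(M)=\ker(p:M_a^J\to M_b)$. There is a natural isomorphism
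\[
  \HH_2(A,M)\simeq\HH_2(C)\oplus K(M).
\]
In particular, $K$ sends homology isomorphisms to isomorphisms.
\end{coro}

\begin{proof}
The decomposition is read off from $T(M)$. A direct summand of an
isomorphism is an isomorphism.
\end{proof}

\begin{paragr}\label{par:objects}
For a complex $C$ and a module $V$, consider the presheaves
\[
  \Gamma(C)=(C,0,0,0,0,0),\qquad \mathsf S(V)=(0,V,V^I,P,\id,0).
\]
We have $T\Gamma(C)=C$ and $K\Gamma(C)=0$. The complex $T\mathsf S(V)$ is
$P:V^J\to V^I$, in degrees $2$ and $1$, and $K\mathsf S(V)$ is its kernel.
\end{paragr}

\begin{thm}\label{thm:counter}
Let $I=\{1,2\}$ and $J=\{\{1\},\{2\},\{1,2\}\}$. Then $A_J$ is pseudo-test
but not homologically pseudo-test.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm:pseudotest}. Here
\[
  P=\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}:\Z^3\longrightarrow\Z^2
\]
is surjective, with kernel $\Z$. So $\mathsf S(\Z)$ and $\Gamma(\Z[2])$
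both have homology type $\Z[2]$, the group $\Z$ placed in degree $2$. By
Corollary \ref{cor:K}, $K$ factors through $\Hotab_A$. Its values on these
two presheaves are $\Z$ and $0$, so they are not isomorphic in $\Hotab_A$.
Hence $\HH_A$ is not an equivalence.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:pseudotest} uses only natural zigzags of
weak equivalences. It therefore also identifies the $\infty$-categorical
localization of $\pref A$ with that of $\pref\Delta$. Strengthening the
definition of a pseudo-test category in this way does not rescue the
conjecture.
\end{remark}

\section{The extent of the failure}\label{sec:extent}

\begin{paragr}
Let $d(J)\geq0$ be the greatest common divisor of the minors of size $|J|$
of $P$, with $d(J)=0$ if $|J|>|I|$. By the Smith normal form,
$P:V^J\to V^I$ is injective if and only if multiplication by $d(J)$ is
injective on $V$. Considering $V=R/d(J)R$, we see that this holds for all
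$R$-modules $V$ if and only if $d(J)$ is invertible in $R$.

Every integer $d\geq0$ is of the form $d(J)$. For $d=0$, take the family
of Theorem \ref{thm:counter}. For $d\geq1$, take $|I|=d+1$, and let $J$
consist of the complements of the singletons. Then $P$ is the all-ones
matrix minus the identity, and its determinant is $\pm d$.
\end{paragr}

Part (1) of Theorem A thus follows from the next statement.

\begin{thm}\label{thm:coeff}
Let $R$ be a ring. Localize the category of presheaves of $R$-modules on
$A_J$ at homology isomorphisms. The homology functor from this
localization to the non-negative derived category of $R$ is an equivalence
if and only if $d(J)$ is invertible in $R$.
\end{thm}

\begin{proof}
If $d(J)$ is not invertible, choose $V$ with $K\mathsf S(V)\neq0$. The
presheaves $\mathsf S(V)$ and $\Gamma T\mathsf S(V)$ have the same
homology type. By Corollary \ref{cor:K}, they are not isomorphic in the
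localization.

Suppose that $d(J)$ is invertible. For every $M=(C,M_a,M_b,p,s,\tau)$, the
map $p$ is then injective, because $sp=P$ is. Let $\kappa:M_b\to Q$ be its
cokernel, and write $\tau=\bar\tau\kappa$. Let $D$ be the complex
$\id:Q\to Q$ in degrees $1$ and $0$, and set
\[
  M'=\big(C\oplus D,M_a,M_b,p,s,(\tau,\kappa)\big),\qquad
  M''=\big(Q[0],M_a,M_b,p,s,\kappa\big).
\]
The projection $M'\to M$ is an epimorphism with acyclic kernel
$\Gamma(D)$. The map $(\bar\tau,\id):Q\to C_0\oplus Q$ embeds $M''$ in
$M'$, and $M''$ is acyclic because $T(M'')$ is the short exact sequence
$Q\leftarrow M_b\leftarrow M_a^J$. The quotient $M'/M''$ is of the form
$\Gamma(C')$, with $C'$ functorial in $M$. We get natural homology
isomorphisms
\[
  M\longleftarrow M'\longrightarrow\Gamma(C').
\]
Since $T\Gamma=\id$, they give natural isomorphisms
$\Gamma T(M)\simeq\Gamma T\Gamma(C')=\Gamma(C')\simeq M$ in the
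localization. So $\Gamma$ induces a quasi-inverse of $T$.
\end{proof}

We now prove part (2) of Theorem A, by letting a monoid act on the fibres.

\begin{paragr}\label{par:AG}
Let $G$ be a monoid. Define a category $A_{J,G}$ as in \ref{par:category},
starting from
\[
  a=\{o\}\sqcup G,\qquad b=\{o\}\sqcup\big((\{t\}\sqcup I)\times G\big).
\]
The marked elements of $a$ and $b$ are $o$ and the $(t,h)$. We set
$s_i(h)=(i,h)$, and $p_j(x,h)=h$ if $x\in j$, and $p_j(x,h)=o$ otherwise.
Each $g\in G$ acts on $a$ and $b$ by left multiplication. All these maps
fix $o$. The non-constant morphisms outside $\Delta$ are now $g\,\id_a$,
$g\,\id_b$, $gs_i$, $gp_j$ and $gs_ip_j$.

There is an evident functor $u:A_J\to A_{J,G}$, which sends $t$ to
$(t,1)$. A presheaf on $A_{J,G}$ is a presheaf on $A_J$ together with
pointed right actions of $G$ on its fibres, commuting with the $s_i^*$ and
the $p_j^*$. No compatibility with $t^*$ is required, since $(t,h)^*$ is
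simply $t^*h^*$. The functor $u^*$ forgets the actions.
\end{paragr}

\begin{thm}\label{thm:modules}
The category $A_{J,G}$ is pseudo-test. Suppose that $J$ is the family of
Theorem \ref{thm:counter} and that $G$ is the multiplicative monoid of a
ring $\Lambda$. Then $\mathsf S$ induces a functor
$\Mod_\Lambda\to\Hotab_{A_{J,G}}$ which has a left inverse up to
isomorphism, and $\HH(A_{J,G},\mathsf S(V))\simeq V[2]$.
\end{thm}

\begin{proof}
We have $u^*(\Delta_n)=\Delta_n$, while $u^*(a)$ and $u^*(b)$ are wedges,
indexed by $G$, of copies of $(a,o)$ and of $(b,o)$. So $u$ is aspherical.
Hence $u^*$ preserves homotopy types and homology types.

The fibres of $\Phi Y$ are fibres of $Y$ or points, and those of $q^*X$
are points. On each fibre, $\pi$ and $\rho$ are the identity or constant.
So $\Phi$, $q^*$, $\pi$ and $\rho$ lift to presheaves on $A_{J,G}$, and
the lifts of $\pi$ and $\rho$ are weak equivalences. The proof of Theorem
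\ref{thm:pseudotest} now applies unchanged.

For an abelian presheaf $M$ on $A_{J,G}$, the map $p$ is $G$-equivariant,
so $K(M)$ is a $\Z[G]$-module. By Corollary \ref{cor:K}, $K$ induces a
functor $\Hotab_{A_{J,G}}\to\Mod_{\Z[G]}$. For a $\Z[G]$-module $V$, the
presheaf $\mathsf S(V)$ carries actions of $G$. For the chosen $J$, it has
homology type $V[2]$, and $K\mathsf S(V)\simeq V$ naturally. Since
$\Z[G]\to\Lambda$ is surjective, the required left inverse is
$K(-)\otimes_{\Z[G]}\Lambda$.
\end{proof}

Degree $2$ is the lowest in which such examples can exist.

\begin{prop}
Let $A$ be any homologically aspherical category, $Q$ an abelian group and
$n\leq1$. Any two abelian presheaves on $A$ with homology type $Q[n]$ are
isomorphic in $\Hotab_A$.
\end{prop}

\begin{proof}
Let $M$ and $M'$ be two such presheaves. If $n=0$, the canonical morphisms
$M\to\underline Q\leftarrow M'$ are in $\Wab_A$. Suppose that $n=1$. By
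the derived adjunction between colimits and constant presheaves,
\[
  \operatorname{Ext}^1(M,\underline Q)\simeq\Hom_{\Hotab}(\HH(A,M),Q[1])
  \simeq\Hom(Q,Q).
\]
The identity of $Q$ gives an extension $0\to\underline Q\to E\to M\to0$
whose connecting map $\HH_1(A,M)\to\HH_0(A,\underline Q)$ is bijective. So
$E$ is acyclic. Define $E'$ in the same way from $M'$. The pushout
$E\oplus_{\underline Q}E'$ maps onto $M$ with kernel $E'$, and onto $M'$
with kernel $E$. Both maps are in $\Wab_A$.
\end{proof}

\section{Homological test categories}\label{sec:criteria}

\emph{From now on, $A$ denotes an arbitrary small category.}

\medskip
For an integrator $L$ and an abelian group $Q$, consider the abelian
presheaf
\[
  E_L(Q)=\prod_{n\geq0}\Hom(L_n(-),Q).
\]

\begin{thm}\label{thm:weak}
For an integrator $L$ on $A$, the following are equivalent:
\begin{enumerate}
\item $L$ is weak test;
\item if a complex $C$ has the homology of a point, then so does $L^*C$;
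\item $A$ is homologically aspherical, and $E_L(Q)$ is acyclic for every
$Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). Since $L^*(\Z[0])=\underline\Z$, the
category $A$ is homologically aspherical. Let $D^n$ be the complex
$\id:Q\to Q$ in degrees $n+1$ and $n$, so that $L^*D^n=\Hom(L_n,Q)$. The
complex $\Z[0]\times\prod_nD^n$ has the homology of a point, and its image
under $L^*$ is $\underline\Z\oplus E_L(Q)$. Hence $E_L(Q)$ is acyclic.

Assume (3), and let $C$ be a complex. Let $F$ be the non-negative
truncation of the complex of homomorphisms from $L$ to $C$. It is the
complex of presheaves with
\[
  F_0=L^*C,\qquad F_n=\prod_{i\geq0}\Hom(L_i,C_{i+n})\quad(n\geq1).
\]
Evaluation defines a chain map $\mathrm{ev}:\Tot(F\odot L)\to C$.

The augmentation $L(x)\to\Z$ is a homotopy equivalence for each $x$, since
$L(x)$ is a complex of free abelian groups. So it induces an objectwise
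quasi-isomorphism $\underline C\to F$. The composite
\[
  C\otimes L_!(\underline\Z)=\Tot(\underline C\odot L)
  \longrightarrow\Tot(F\odot L)\xrightarrow{\ \mathrm{ev}\ }C
\]
is the tensor product of $C$ with the augmentation
$L_!(\underline\Z)\to\Z$. The latter is a homotopy equivalence, because
$L_!(\underline\Z)$ is a complex of free abelian groups and $A$ is
homologically aspherical. By \ref{par:hyper}, $\mathrm{ev}$ is therefore a
quasi-isomorphism.

For $n\geq1$, the presheaf $F_n$ is a retract of $E_L(\bigoplus_kC_k)$, so
it is acyclic. Hence the inclusion $F_0\to F$ is in $\Wab_A$ in each
degree. By \ref{par:hyper}, it induces a quasi-isomorphism
$L_!L^*C\to\Tot(F\odot L)$. The composite of this map with $\mathrm{ev}$
is the counit, which proves (1).
\end{proof}

\begin{paragr}
A family of abelian groups $Q=(Q_a)_{a\in\Ob A}$ defines a
\emph{coinduced} presheaf
\[
  \Co(Q):x\longmapsto\prod_a\Map\big(\Hom_A(a,x),Q_a\big).
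\]
The functor $\Co$ is exact, and it is right adjoint to the functor
$M\mapsto(M(a))_a$. The unit of this adjunction is a monomorphism. If all
the $Q_a$ are divisible, then $\Co(Q)$ is injective. We say that $A$ has
\emph{enough acyclics} if every abelian presheaf embeds in an acyclic one.
\end{paragr}

\begin{prop}\label{prop:enough}
The following are equivalent:
\begin{enumerate}
\item $A$ has enough acyclics;
\item injective abelian presheaves are acyclic;
\item coinduced presheaves are acyclic;
\item $\Co(Q)$ is acyclic whenever all the $Q_a$ are free.
\end{enumerate}
If they hold and $A$ is homologically aspherical, then every integrator on
$A$ is weak test. Conversely, they hold if the Bousfield--Kan integrator
is weak test.
\end{prop}

\begin{proof}
An injective presheaf is a retract of any presheaf containing it, so (1)
implies (2). An abelian group has a two-term resolution by divisible
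groups, and also one by free groups. As $\Co$ is exact, each of (2) and
(4) implies (3). Finally, (3) implies (4) trivially, and it implies (1) by
the unit of the adjunction.

For an integrator $L$, the projective functor $\bigoplus_nL_n$ is a
retract of a sum of functors $\Z^{(\Hom(a,-))}$. So $E_L(Q)$ is a retract
of a coinduced presheaf, and Theorem \ref{thm:weak} applies. For the
converse, note that $\ell_0=\bigoplus_a\Z^{(\Hom(a,-))}$. Hence $\Co(Q)$
is a retract of $E_\ell(\bigoplus_aQ_a)$.
\end{proof}

\begin{paragr}
A \emph{linear interval} on $A$ is a locally acyclic abelian presheaf $E$
with torsion-free values, together with a morphism $\underline\Z\to E$
that is a split monomorphism at each object.
\end{paragr}

\begin{thm}\label{thm:local}
The following are equivalent:
\begin{enumerate}
\item $A$ is a local homological test category;
\item $A$ has a linear interval;
\item every integrator on $A$ is local test;
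\item the presheaf $x\mapsto\Z^{\Ob(A/x)}$ is locally acyclic.
\end{enumerate}
If they hold, then $A$ has enough acyclics. Moreover, $A$ is then a
homological test category if and only if it is homologically aspherical,
and in that case every integrator on $A$ is test.
\end{thm}

\begin{proof}
Let $L$ be a local test integrator, and set $E=\Hom(L_0,\Z)$. By Theorem
\ref{thm:weak} applied to the slices, $E$ is locally acyclic. Its values
are torsion-free. The augmentations $L_0(x)\to\Z$ are split surjections,
so they make $E$ a linear interval. Thus (1) implies (2). For $L=\ell$,
the presheaf $E$ is the one in (4). So (3) implies (4), and (4) implies
(2). Clearly (3) implies (1).

Let $E$ be a linear interval and $M$ an abelian presheaf. Choose a
resolution of $M$ by sums of presheaves $\Z^{(a)}$. Since $E$ has
torsion-free values, tensoring with $E$ gives a resolution of
$M\otimes E$. Its terms are acyclic, because $E$ is locally acyclic. So
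$M\otimes E$ is acyclic, and $M\to M\otimes E$ is a monomorphism. Hence
$A$ has enough acyclics.

The restriction of $E$ to $A/a$ is again a linear interval, since the
slices of $A/a$ are slices of $A$. So $A/a$ has enough acyclics, and it
has a terminal object. By Proposition \ref{prop:enough}, all its
integrators are weak test. Thus (2) implies (3).

The last assertions follow from Proposition \ref{prop:enough} and Theorem
\ref{thm:weak}.
\end{proof}

\begin{thm}\label{thm:strict}
If $A$ is totally homologically aspherical, the following are equivalent:
\begin{enumerate}
\item $A$ is a strict homological test category;
\item $A$ is homologically pseudo-test;
\item $\HH_1(A,M)\neq0$ for some abelian presheaf $M$;
\item $A$ is not cofiltered.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Filtered colimits are exact,
so (3) implies (4).

Assume (4). The category $A$ and the products $a\times b$ are non-empty.
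So there are parallel morphisms $f,g:a\to b$ such that $fh\neq gh$ for
every $h$ with target $a$. On $A/a$, the augmentation of $\Z^{(b)}$ is
surjective, and we have an exact sequence
\[
  0\longrightarrow E\longrightarrow\Z^{(b)}|_{A/a}\longrightarrow
  \underline\Z\longrightarrow0 .
\]
The products $x\times b$ are homologically aspherical, so $E$ is locally
acyclic. The section $f-g$ of $E$ is at each object a difference of two
distinct basis elements of $\Z^{(b)}$, hence generates a direct summand.
Thus $E$ is a linear interval, and $A/a$ has enough acyclics.

Let $M$ be an injective abelian presheaf on $A$. Its restriction to $A/a$
is injective, hence acyclic. Since $A/a\to A$ is homologically aspherical,
$M$ is acyclic. By Proposition \ref{prop:enough}, the coinduced presheaf
$x\mapsto\Z^{\Ob(A/x)}$ is then acyclic. It is even locally acyclic,
because all the functors $A/x\to A$ are homologically aspherical. Theorem
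\ref{thm:local} now gives (1).
\end{proof}

Theorems \ref{thm:weak}, \ref{thm:local} and \ref{thm:strict} together
prove Theorem C.

\section{Homotopical Dold--Kan theorems}\label{sec:positive}

The following weak form of the Breen--Deligne resolution lets us pass from
presheaves of sets to abelian presheaves. A finer statement is
\cite[Theorem 4.5]{Sc}; we include the standard short proof of what we
need.

\begin{lemma}\label{lem:BD}
There is an augmented complex $\mathcal B(V)\to V$, functorial in the
abelian group $V$, which is a resolution when $V$ is torsion-free, and
whose terms are direct sums of functors $V\mapsto\Z^{(V^r)}$ with
$r\geq0$.
\end{lemma}

\begin{proof}
Consider the category of all functors from finitely generated free abelian
groups to $\Ab$. The functors $V\mapsto\Z^{(V^r)}$ are projective
generators of it. Resolve the inclusion functor by direct sums of them. By
the Yoneda lemma, the differentials are given by formal linear
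combinations of integer matrices, and the augmentation by integer vectors.
The same formulas define an augmented complex for every abelian group $V$,
and this complex commutes with filtered colimits. A torsion-free group is
a filtered union of finitely generated free groups, which proves the
lemma.
\end{proof}

\begin{prop}\label{prop:weaktest}
A weak test category has enough acyclics.
\end{prop}

\begin{proof}
Let $M=\Co(Q)$. Morphisms $Y\to\U M$ correspond to families of maps
$Y(a)\to Q_a$, so they extend along monomorphisms. Let $C$ be the category
$A/\U M$ with a terminal object adjoined. The canonical morphism
$\U M\to i_A^*(C)$ is a monomorphism, because the functor $A/a\to C$
attached to $m\in M(a)$ sends $\id_a$ to $(a,m)$. So $\U M$ is a retract
of $i_A^*(C)$, and it is aspherical by \ref{par:test}. As
$M^r=\Co(Q^r)$, all the presheaves $\U M^r$ with $r\geq0$ are aspherical.

Suppose now that the $Q_a$ are free, so that $M$ has torsion-free values.
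Apply $\mathcal B$ objectwise to $0\to M$. In each degree, we get a direct
sum of morphisms $\Z^{(\U0^r)}\to\Z^{(\U M^r)}$, and these are in
$\Wab_A$. By \ref{par:hyper}, $0\to M$ is in $\Wab_A$. We conclude by
Proposition \ref{prop:enough}.
\end{proof}

\begin{thm}\label{thm:test}
If $A$ is a weak test (resp.\ local test, test) category, then every
integrator on $A$ is weak test (resp.\ local test, test). If $A$ is strict
test, then it is a strict homological test category.
\end{thm}

\begin{proof}
A weak test category is aspherical, so the first case follows from
Propositions \ref{prop:weaktest} and \ref{prop:enough}. Applying it to the
slices gives the second case, and hence the third. A strict test category
is totally homologically aspherical, which gives the last assertion.
\end{proof}

We now keep the Whitehead hypothesis and weaken the test hypothesis.

\begin{prop}\label{prop:whitehead}
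Suppose that $A$ is homologically aspherical and that
$\Wab_A\subset\U^{-1}\W_A$. Then $A$ is totally homologically aspherical.
\end{prop}

\begin{proof}
Let $a$ and $c$ be objects of $A$, and set $M=\Z^{(c)}$. The augmentation
$\Z^{(a)}\to\underline\Z$ is in $\Wab_A$, and so are the morphisms
$(\Z^{(a)})^r\oplus M^s\to\underline\Z^r\oplus M^s$ for $r,s\geq0$. By
hypothesis, the morphisms of presheaves of sets
\[
  (\U\Z^{(a)})^r\times(\U M)^s\longrightarrow
  (\U\underline\Z)^r\times(\U M)^s
\]
are in $\W_A$. It follows that the morphism of complexes
\[
  \mathcal B(\Z^{(a)})\otimes\mathcal B(M)\longrightarrow
  \mathcal B(\underline\Z)\otimes\mathcal B(M)
\]
is in $\Wab_A$ in each degree. All the presheaves involved have free
values. By the K\"unneth formula, the two complexes are therefore
resolutions of $\Z^{(a\times c)}$ and of $\Z^{(c)}$. By \ref{par:hyper},
the projection $a\times c\to c$ induces an isomorphism in homology.
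\end{proof}

\begin{thm}\label{thm:whitehead}
A homologically aspherical Whitehead category is either cofiltered or a
strict homological test category. In particular, every Whitehead
pseudo-test category is a strict homological test category, and all its
integrators are test.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:whitehead} and
Theorem \ref{thm:strict}. A pseudo-test category is aspherical and has a
presheaf $Y$ with the homotopy type of a circle. Then
$\HH_1(A,\Z^{(Y)})\neq0$, so $A$ is not cofiltered. The assertion on
integrators is part of Theorem \ref{thm:local}.
\end{proof}

Theorems \ref{thm:test} and \ref{thm:whitehead} prove Theorem B.

\section{Examples}\label{sec:examples}

\begin{example}[Cubes]
The cube category $\square$, without connections, is a test category
\cite[Corollary 8.4.13]{Ci}. By Theorem \ref{thm:test}, it is a
homological test category.
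\end{example}

\begin{example}[Homologically pseudo-test, but not weak homological test]
Take $A=A_J$ with $d(J)=1$. It is homologically pseudo-test by Theorem
\ref{thm:coeff}. Suppose that it has a weak test integrator $L$.

In the notation of \ref{par:linear}, the presheaf $F=(0,0,\Z,0,0,0)$ has
homology type $\Z[1]$. So the unit $F\to L^*L_!F$ is non-zero. The complex
$L_!F$ embeds in an exact complex $C$, namely its cone. Hence $L^*L_!F$
embeds in the acyclic presheaf $M=L^*C$. The image of the generator of $F$
is an element $z\neq0$ of $M_b$ with $\tau z=0$ and $sz=0$. It is a cycle
of $T(M)$, so $z=pv$ for some $v\in M_a^J$. Then $Pv=sz=0$, whence $v=0$
and $z=0$. This is a contradiction.
\end{example}

\begin{example}[Dependence on the integrator]
In the weak case, unlike the local case, the choice of integrator matters.
The category $\Delta'$ of monomorphisms of $\Delta$ is weak test
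\cite[Proposition 1.7.25]{Ma}. Form $A$ by adding to $\Delta'$ a second
one-point set $c$, with the map $\Delta_0\to c$ and all the maps
$c\to\Delta_n$ for $n\geq1$.

The presheaf $c$ restricts to $\Delta_0$ on $\Delta'$, so the inclusion
$\Delta'\subset A$ is aspherical. The functors
$L_n=\Z^{(\Hom(\Delta_n,-))}$, with the alternating sum of faces, form an
integrator on $A$. The restriction of $E_L(Q)$ to $\Delta'$ is coinduced,
hence acyclic by Proposition \ref{prop:weaktest}. So $L$ is weak test by
Theorem \ref{thm:weak}.

Now restrict the coinduced presheaf $x\mapsto\Z^{\Hom(c,x)}$ to $\Delta'$.
We get the quotient of the acyclic presheaf
$\Delta_n\mapsto\Z^{\Hom(\Delta_0,\Delta_n)}$ by its part at $\Delta_0$,
whose homology type is $\Z[1]$. By Proposition \ref{prop:enough}, the
Bousfield--Kan integrator of $A$ is not weak test.
\end{example}

\begin{example}[Strict homological test, but not Whitehead]
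Let $G$ be a non-trivial group with the integral homology of a point, for
instance Higman's group \cite{DV}. For a non-empty finite set $S$, let
$F(S)$ be the kernel of the sum map $\mathbb F_2^{(S)}\to\mathbb F_2$.
Let $G_S$ be the group of maps $\gamma:F(S)\to G$ with $\gamma(0)=1$.

Let $B$ be the category whose objects are the non-empty finite sets, in
which a morphism $S\to S'$ is a pair $(u,\gamma)$ with $u:S\to S'$ and
$\gamma\in G_S$. Composition is given by
\[
  (v,\delta)\circ(u,\gamma)=\big(vu,\,(\delta\circ F(u))\cdot\gamma\big).
\]
Let $A$ be a skeleton of $B^{\op}$, so that presheaves on $A$ are functors
on $B$.

The subgroups $F(S)$ and $F(S')$ of $F(S\sqcup S')$ meet only in $0$. Let
$H\subset G_{S\sqcup S'}$ consist of the maps equal to $1$ on both. Then
$\Hom_B(S,-)\times\Hom_B(S',-)$ is the quotient of $\Hom_B(S\sqcup S',-)$
by the free action of $H$. Its category of elements therefore has the
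homotopy type of the classifying space of $H$. As $H$ is a finite power of
$G$, the category $A$ is totally homologically aspherical. For
$\gamma\neq1$, no morphism of $B$ coequalizes $(\id,1)$ and
$(\id,\gamma)$, so $A$ is not cofiltered. By Theorem \ref{thm:strict}, $A$
is a strict homological test category.

Regard $F$ as an abelian presheaf on $A$, on which $(u,\gamma)$ acts by
$F(u)$. If $x$ is a one-point set, then $\Hom_B(x,S)=S$. So $F$ is the
kernel of the epimorphism
$\mathbb F_2\otimes\Z^{(x)}\to\underline{\mathbb F_2}$. This epimorphism
is in $\Wab_A$, hence so is $0\to F$.

On the other hand, there is a functor from the category of elements of
$F:B\to\mathsf{Set}$ to the one-object groupoid $G$. It sends a morphism
$(u,\gamma)$ with source $(S,z)$ to $\gamma(z)$. It is constant on the
zero section, and it maps the automorphism group of any $(S,z)$ with
$z\neq0$ onto $G$. So the zero section is not surjective on fundamental
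groups, and $\U(0\to F)$ is not in $\W_A$. Thus $A$ is not a Whitehead
category.
\end{example}

\begin{thebibliography}{Hu2}

\bibitem[BR]{BR} J.~E.~Bergner and C.~Rezk, \emph{Reedy categories and the
$\Theta$-construction}, Math. Z. \textbf{274} (2013), 499--514.

\bibitem[Br]{Br} L.~Breen, \emph{Extensions of abelian sheaves and
Eilenberg--MacLane algebras}, Invent. Math. \textbf{9} (1969), 15--44.

\bibitem[Ci]{Ci} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles
des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[DV]{DV} E.~Dyer and A.~T.~Vasquez, \emph{Some small aspherical
spaces}, J. Austral. Math. Soc. \textbf{16} (1973), 332--352.

\bibitem[Gr]{PS} A.~Grothendieck, \emph{Pursuing Stacks}, manuscript,
1983.

\bibitem[Hu1]{Hu1} L.~Hubert, \emph{Correspondances de Dold-Kan
homotopiques}, PhD thesis, Aix-Marseille Universit\'e, 2025,
arXiv:2505.08321.

\bibitem[Hu2]{Hu2} L.~Hubert, \emph{A homotopical Dold-Kan correspondence
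for Joyal's category $\Theta$ and other test categories}, 2026,
arXiv:2602.09674.

\bibitem[LS]{LS} S.~Lack and R.~Street, \emph{Combinatorial categorical
equivalences of Dold--Kan type}, J. Pure Appl. Algebra \textbf{219}
(2015), 4343--4367.

\bibitem[Ma]{Ma} G.~Maltsiniotis, \emph{La th\'eorie de l'homotopie de
Grothendieck}, Ast\'erisque \textbf{301} (2005).

\bibitem[Mu]{Mu} W.~D.~Munn, \emph{On semigroup algebras}, Proc. Cambridge
Philos. Soc. \textbf{51} (1955), 1--15.

\bibitem[Sc]{Sc} P.~Scholze, \emph{Lectures on condensed mathematics},
lecture notes on joint work with D.~Clausen, Bonn, 2019.

\end{thebibliography}

\end{document}
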